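\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[all]{xy}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{hyp}{Vanishing Hypothesis}
\theoremstyle{definition}
\newtheorem{con}[equation]{Convention}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spc}{Spc}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DM}{DM}
\newcommand{\dtm}{\mathrm{DTM}_{\mathrm{gm}}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\I}{\mathcal I}
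\newcommand{\PP}{\mathfrak P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ee}{\mathfrak e}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HM}{\mathrm H_{\mathrm M}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\hre}{\widehat{\mathrm{Re}}}

\begin{document}

\title{tt-geometry of Tate motives via cell decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gallauer's description of the tensor triangular
spectrum of integral Tate motives over an algebraically closed field. It rests
on two elementary splitting arguments, one modulo a prime and one rational. In an
appendix we show that the theorem's hypothesis on rational motivic cohomology can
be dropped.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tate motives over a field $\F$ are assembled from the cells $\Z(n)[m]$, with
attaching maps governed by the motivic cohomology of $\F$. To decide when one
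Tate motive can be built from another by cones, retracts and tensor products is
to compute Balmer's spectrum~\cite{Bal05} of the category they form. For
algebraically closed fields this was achieved by Gallauer~\cite{Gal19}, under the
following assumption. It holds for $\overline{\Q}$ and $\overline{\F_p}$, by the
computations of Borel and Quillen.

\begin{hyp}
$\HM^{m,n}(\F,\Q)=0$ if $m\leq 0<n$ or if $n\geq m\geq 2$.
\end{hyp}

\begin{main}[{\cite[Theorems 1 and 8.6, Corollary 9.3]{Gal19}}]\label{main}
Let $\F$ be algebraically closed, of exponential characteristic $p$, and assume
the Vanishing Hypothesis. The points of $\spc(\dtm(\F,\Z[1/p]))$ and their
specializations (drawn upward) are
\[
\xymatrix@R=14pt@C=18pt{
\mm_{\ell}\ar@{-}[d]&\mm_{\ell'}\ar@{-}[d]&\mm_{\ell''}\ar@{-}[d]&\cdots\\
\ee_{\ell}\ar@{-}[dr]&\ee_{\ell'}\ar@{-}[d]&\ee_{\ell''}\ar@{-}[dl]&\cdots\\
&\mm_0}
\]
with one column for each prime number $\ell\neq p$. The primes $\mm_0$,
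$\ee_\ell$ and $\mm_\ell$ consist of the motives with trivial rational motivic,
mod-$\ell$ \'etale and mod-$\ell$ motivic cohomology, respectively. A proper
subset is closed if and only if it is finite and stable under specialization.
\end{main}

Our purpose is to prove this directly, along with the resulting classification of
thick tensor ideals (Theorem~\ref{ideals}).

The original proof passes through Positselski's filtered Galois
representations~\cite{Pos11}, a comparison of tensor structures by means of
derivators, and the spectrum of filtered modules~\cite{Gal18}. For rational
coefficients it quotes a theorem of Peter~\cite{Pet13}, which builds on Levine's
t-structure~\cite{Lev93}. The pieces are assembled with Balmer's surjectivity
theorems~\cite{Bal18} and a separate computation of the spectrum of \'etale Tate
motives. Recently Schemeil and Sparks~\cite{SS26} found a second route, which
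treats finite coefficients over arbitrary fields. It uses a new weight structure,
a nilpotence theorem for its weight complex functor, the identification of
Bott-inverted motives with \'etale motives, and the spectrum of the latter. The
rational case is again an input.

We need none of these results. Beyond the formal properties of motives and of
their \'etale realizations, we use only that the mod-$\ell$ motivic cohomology of
$\F$ is a polynomial ring $\Z/\ell[\beta]$. There are two steps.
\begin{itemize}
\item Modulo $\ell$, every Tate motive is a sum of cells and of cones of powers
of $\beta$, because $\Z/\ell[\beta]$ is a principal ideal domain
(Section~\ref{sec:finite}).
\item Rationally, the cells of a minimal cell decomposition can be sorted by
degree. Those of top degree then form a direct summand of non-zero Euler
characteristic, and such an object generates the whole category
(Section~\ref{sec:rational}). This reproves Peter's theorem.
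\end{itemize}
The integral primes can then be read off from the definition of a prime ideal
(Section~\ref{sec:primes}).

The first step is the classical splitting of complexes over a hereditary ring;
see~\cite{DS16} for the tt-geometry of categories with a regular cohomology ring.
The second exploits cohomological dimension one, as Peter does, and ends with a
standard trace argument (compare~\cite[\S2]{Gal21}). From~\cite{Gal19} we keep the
division into cases by residue characteristic, the use of the $\ell$-adic
realization to show $\ee_\ell\subset\mm_0$, and the observation that torsion
motives have finite support. We do not revisit the results of that paper on
\'etale motives or on the structure sheaf.

The Vanishing Hypothesis enters only in Proposition~\ref{simple}. In
Appendix~\ref{sec:curves}, which the proof of Theorem~\ref{main} does not use, we
extend the conclusion of that proposition to all fields.

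\begin{main}\label{all-fields}
For every field $\F$, the only thick tensor ideals of $\dtm(\F,\Q)$ are $0$ and
the whole category. Consequently, Theorems~\ref{main} and~\ref{ideals} hold for
every algebraically closed field, for instance for $\mathbb C$.
\end{main}

The first assertion is stated as a conjecture in~\cite[\S1.2]{SS26}, and is the
hypothesis of Corollary~C there.

\section{Conventions}

We use the language of~\cite{Bal05}, and abbreviate ``tensor triangulated'' to
``tt''. A \emph{tt-ideal} of a tt-category $\K$ is a thick subcategory stable
under tensoring with arbitrary objects, and $\langle M\rangle$ is the one
generated by $M$. We call $\K\neq0$ \emph{simple} if its only tt-ideals are $0$
and $\K$. A proper tt-ideal $\PP$ is \emph{prime} if $M\otimes N\in\PP$ forces
$M\in\PP$ or $N\in\PP$. Preimages of primes under tt-functors are prime. In a
simple category $0$ is prime, since the annihilator of a non-zero object is a
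proper tt-ideal.

The primes form the space $\spc(\K)$, whose closed subsets are the intersections
of the sets $\supp(M)=\{\PP\mid M\notin\PP\}$. Thus the closure of a point $\PP$
consists of the primes contained in $\PP$. If $\K$ is \emph{rigid}, that is, if
every object $M$ has a dual $M^\vee$, then all tt-ideals are radical. In that case
$\I\mapsto\bigcup_{M\in\I}\supp(M)$ is a bijection from tt-ideals to unions of
closed subsets with quasi-compact complement~\cite[4.10]{Bal05}.

We write $Y\in X*Z$ if there is an exact triangle $X\to Y\to Z\to X[1]$, and
similarly for classes of objects. By the octahedral axiom, $*$ is
associative~\cite[1.3.10]{BBD}.

\section{Triangulated categories of Tate motives}\label{sec:recall}

\begin{con}
Until the appendix, $\F$ is algebraically closed of exponential characteristic
$p$, and $\ell$ denotes a prime number different from $p$.
\end{con}

For a ring $\Lambda$, we call $\one(n)[m]\in\DM(\F,\Lambda)$ a \emph{cell of
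degree $m$}. The thick subcategory generated by the cells is the rigid tt-category
$\dtm(\F,\Lambda)$, and
$\hom(\one,\one(n)[m])=\HM^{m,n}(\F,\Lambda)$. We put
\[
\T=\dtm(\F,\Z[1/p]),\qquad \T_\ell=\dtm(\F,\Z/\ell),\qquad \T_\Q=\dtm(\F,\Q).
\]
As the cells generate, a thick subcategory stable under Tate twists is a
tt-ideal. For the same reason, an object is zero if all maps from cells to it
vanish, or if all maps from it to cells vanish.

Here are the facts about motives that we take from the literature.

\subsection*{Change of coefficients}
(See~\cite[\S11.1]{CD19}.) There are tt-functors $(-)_\Q:\T\to\T_\Q$ and
$\gamma^*=\gamma_\ell^*:\T\to\T_\ell$ preserving $\one(1)$. The first satisfies
$\hom(M_\Q,N_\Q)=\hom(M,N)\otimes\Q$. The second has an exact right adjoint
$\gamma_*$ which commutes with Tate twists, and
\begin{equation}\label{projection}
\gamma_*\gamma^*M\cong M\otimes\Z/\ell,\qquad\text{where }\
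\Z/\ell:=\cone(\ell\cdot\id_\one)\in\T.
\end{equation}

\subsection*{\'Etale realizations}
(See~\cite{Ayo14} or~\cite[\S7.2]{CD16}.) There are tt-functors
\[
\re_\ell:\T_\ell\to\mathrm D^{\mathrm{perf}}(\Z/\ell),\qquad
\hre_\ell:\T\to\mathrm D^{\mathrm{perf}}(\Z_\ell),\qquad
\T_\Q\to\mathrm D^{\mathrm{perf}}(\Q_\ell),
\]
each sending $\one(1)$ to a free module of rank one in degree $0$, such that
$\hre_\ell(M)\otimes^{\mathrm L}\Z/\ell\cong\re_\ell(\gamma^*M)$.

\subsection*{Motivic cohomology of the base field}
One has $\HM^{0,0}(\F,\Lambda)=\Lambda$, and $\HM^{m,n}(\F,\Lambda)=0$ if $n<0$,
if $m>n$, or if $n=0\neq m$~\cite[Lectures 3, 4]{MVW}. A primitive $\ell$th root
of unity defines a map $\beta:\one\to\one(1)$ in $\T_\ell$ such that
$\re_\ell(\beta)$ is invertible, and
\begin{equation}\label{suslin}
\HM^{\bullet,\bullet}(\F,\Z/\ell)=\Z/\ell[\beta].
\end{equation}
This goes back to Suslin~\cite{Sus00}. It is also the special case of the
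Beilinson--Lichtenbaum theorem~\cite[\S6]{Voe11} in which the Galois group is
trivial.

\section{Finite coefficients}\label{sec:finite}

For $k\geq1$ let $C_k\in\T_\ell$ be the cone of $\beta^k:\one\to\one(k)$. For
$N\in\T_\ell$ consider the bigraded $\Z/\ell[\beta]$-module
\[
H(N)=\bigoplus_{m,n}\hom(\one,N(n)[m]).
\]
By~\eqref{suslin} and the long exact sequence, $H(C_k)$ is generated by the
canonical map $\one(k)\to C_k$, and its annihilator is $(\beta^k)$.

\begin{lem}\label{split}
Every $N\in\T_\ell$ is a finite direct sum of shifted twists of $\one$ and of the
$C_k$.
\end{lem}
\begin{proof}
Since $\Z/\ell[\beta]$ is noetherian and the cells generate, $H(N)$ is finitely
generated. It is therefore a finite direct sum of cyclic modules on homogeneous
generators, with annihilators $0$ or $(\beta^k)$. Each generator is a map from a
cell to $N$. If its annihilator is $(\beta^k)$, extend it to the corresponding
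shifted twist of $C_k$. The sum of the resulting maps induces an isomorphism on
$H$, so its cone is zero.
\end{proof}

\begin{pro}\label{mod-ell}
The proper tt-ideals of $\T_\ell$ are $0$ and
\[
\ker(\re_\ell)=\langle C_1\rangle=\{N\mid H(N)\text{ is finite}\}.
\]
Both are prime.
\end{pro}
\begin{proof}
A tt-ideal $\I$ contains $C_k$ if and only if $\beta^k$ is invertible in
$\T_\ell/\I$. This holds if and only if $\beta$ is invertible there, so it does not
depend on $k$. By Lemma~\ref{split}, a non-zero proper tt-ideal must therefore
consist of all finite sums of shifted twists of the $C_k$. These are the objects
with finite $H$. They form the kernel of $\re_\ell$, which is prime because
$\Z/\ell$ is a field.

Suppose that $N\otimes N'=0$ with $N'\neq0$. Then $C_1\in\langle N'\rangle$, so
$N\otimes C_1=0$ and $\beta$ acts bijectively on $H(N)$. By Lemma~\ref{split} this
forces $N=0$. Thus $0$ is prime.
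\end{proof}

The next lemma will keep the two primes apart in $\T$. Put
$B_\ell=\gamma_*C_1\in\T$.

\begin{lem}\label{bott}
The object $\gamma^*B_\ell$ is non-zero and lies in $\ker(\re_\ell)$.
\end{lem}
\begin{proof}
Multiplication by $\ell$ is zero on $C_1$, hence on $B_\ell$. So~\eqref{projection}
gives $\gamma_*\gamma^*B_\ell\cong B_\ell\oplus B_\ell[1]=\gamma_*(C_1\oplus C_1[1])$.
By adjunction, the group $H(N)$ depends only on $\gamma_*N$. Hence
$H(\gamma^*B_\ell)$ has $\ell^2$ elements, and Proposition~\ref{mod-ell} applies.
\end{proof}

\section{Rational coefficients}\label{sec:rational}

\begin{con}
From here until the appendix, $\F$ satisfies the Vanishing Hypothesis.
\end{con}

A \emph{cell complex} is an object of $S_1*\dots*S_r$ for some cells $S_i$. Cell
complexes form a triangulated subcategory, and every Tate motive $M$ is a summand
of one, say of $M\oplus M'$. Then $M\oplus M[1]=\cone(0\oplus\id_{M'})$ is a cell
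complex as well. By this familiar trick, \emph{every non-zero tt-ideal contains a
non-zero cell complex}.

\begin{pro}[cf.~\cite{Pet13}]\label{simple}
The category $\T_\Q$ is simple.
\end{pro}
\begin{proof}
By the hypothesis and the vanishing recalled in Section~\ref{sec:recall}, the
group $\HM^{m,n}(\F,\Q)$ is zero unless $m=1$ or $(m,n)=(0,0)$. In other words:
\begin{itemize}
\item[($\dagger$)] a non-zero map between cells is invertible or raises the degree
by exactly one.
\end{itemize}
Let $X\neq0$ be a cell complex. We have to show that $\one\in\langle X\rangle$.
Write $X\in S_1*\dots*S_r$ with $r$ minimal, and let $m_i$ be the degree of the
cell $S_i$.

Suppose that $m_i<m_{i+1}$. By associativity there is a triangle
\[
S_i\to Y\to S_{i+1}\xrightarrow{\ \delta\ }S_i[1]
\]
with $X\in S_1*\dots*S_{i-1}*Y*S_{i+2}*\dots*S_r$. The map $\delta$ does not raise
the degree. It is not invertible either, as $Y=0$ would contradict the minimality
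of $r$. So $\delta=0$ by~($\dagger$), and we may exchange $S_i$ and $S_{i+1}$.
After finitely many exchanges,
\[
m_1=\dots=m_s>m_{s+1}\geq\dots\geq m_r\qquad\text{for some }1\leq s\leq r.
\]

There is now a triangle $A\to X\to A'\to A[1]$ with $A\in S_1*\dots*S_s$ and
$A'\in S_{s+1}*\dots*S_r$ (and $A'=0$ if $s=r$). The degree of any cell of $A[1]$
exceeds that of any cell of $A'$ by at least two. So $\hom(A',A[1])=0$
by~($\dagger$), and $A$ is a summand of $X$.

The $\Q_\ell$-realization of $A$ is an $s$-dimensional vector space placed in a
single degree. Hence the trace of $\id_A$, that is, the composite
$\one\to A\otimes A^\vee\to\one$ of coevaluation and evaluation, realizes to
$\pm s\neq0$. As $\End(\one)=\Q$, this composite is invertible. Therefore
$\one\in\langle A\rangle\subset\langle X\rangle$.
\end{proof}

\begin{cor}\label{factor}
Let $\I\subset\T$ be a tt-ideal containing an object $M$ with $M_\Q\neq0$. Then
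$d\cdot\id_\one$ factors through an object of $\I$ for some integer $d\neq0$.
\end{cor}
\begin{proof}
Every map $N_\Q\to N'_\Q$ comes from $\T$ after multiplication by a positive
integer. Hence the retracts of the objects $N_\Q$ with $N\in\I$ form a thick
subcategory of $\T_\Q$. It is non-zero and stable under twists, so it contains
$\one$ by Proposition~\ref{simple}. Now clear denominators in a retraction
$\one\to N_\Q\to\one$.
\end{proof}

\section{tt-primes}\label{sec:primes}

By Propositions~\ref{mod-ell} and~\ref{simple}, the following are primes of $\T$:
\[
\mm_0=\ker\bigl((-)_\Q\bigr),\qquad
\ee_\ell=\ker(\re_\ell\circ\gamma_\ell^*),\qquad
\mm_\ell=\ker(\gamma_\ell^*).
\]
They are the ideals named in Theorem~\ref{main}. Indeed, the rational and
mod-$\ell$ motivic cohomology groups of $M$ are the groups of maps from $M_\Q$ and
from $\gamma^*M$ to cells, and its mod-$\ell$ \'etale cohomology is dual to the
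homology of $\re_\ell(\gamma^*M)$.

An object $M$ lies in $\mm_0$ if and only if $d\cdot\id_M=0$ for some integer
$d\neq0$. In that case $\gamma_\ell^*M=0$ for all $\ell\nmid d$, so that
\begin{equation}\label{torsion}
M\in\mm_\ell\subset\ee_\ell\qquad\text{for all }\ell\nmid d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{There are no other primes.} Let $\PP$ be a prime. Suppose first that
$\Z/\ell\notin\PP$ for some $\ell$. The thick subcategory
$\I=\{N\in\T_\ell\mid\gamma_*N\in\PP\}$ is stable under twists and does not contain
$\one$, so it is a proper tt-ideal. By primality and~\eqref{projection},
\[
M\in\PP\iff M\otimes\Z/\ell\in\PP\iff\gamma^*M\in\I.
\]
Proposition~\ref{mod-ell} shows that $\PP=\mm_\ell$ or $\PP=\ee_\ell$.

Otherwise $\PP$ contains every $\Z/\ell$, so all non-zero integers act invertibly
on $\T/\PP$. The objects of $\mm_0$ then vanish in $\T/\PP$, that is,
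$\mm_0\subset\PP$. If the inclusion were strict, some integer $d\neq0$ would act by
zero on the unit of $\T/\PP$, by Corollary~\ref{factor}. This is impossible since
$\one\notin\PP$. Thus $\PP=\mm_0$.

\smallskip
\emph{Specializations.} A perfect complex over $\Z_\ell$ which vanishes modulo
$\ell$ is zero, so $\hre_\ell$ kills $\ee_\ell$. It does not kill
$d\cdot\id_\one$ for any $d\neq0$. Corollary~\ref{factor} therefore gives the
second of the inclusions
\[
\mm_\ell\subset\ee_\ell\subset\mm_0.
\]
Both $\Z/\ell=\gamma_*\one$ and $B_\ell$ are killed by $\ell$, and
$\gamma^*(\Z/\ell)=\one\oplus\one[1]$. With~\eqref{torsion} and Lemma~\ref{bott} we
obtain
\begin{equation}\label{supports}
\supp(\Z/\ell)=\{\ee_\ell,\mm_\ell\},\qquad\supp(B_\ell)=\{\mm_\ell\}.
\end{equation}
These objects distinguish the listed primes from one another and exclude any
further inclusion.

\smallskip
\emph{Closed subsets.} If $M\notin\mm_0$, then $\supp(M)$ is the whole space,
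because $\mm_0$ contains every prime. If $M\in\mm_0$, then $\supp(M)$ is finite
by~\eqref{torsion}. So a proper closed subset is finite, and it is stable under
specialization like any closed subset. Conversely, a finite subset stable under
specialization is a finite union of closures of points.
\end{proof}

\section{Classification of tt-ideals}

\begin{thm}[{\cite[Theorem 9.5]{Gal19}}]\label{ideals}
The proper tt-ideals of $\T$ correspond bijectively to the pairs
$\mathcal E\subset\mathcal M$ of sets of prime numbers different from $p$. The pair
attached to $\I$ is
\[
\mathcal E=\{\ell\mid\I\not\subset\ee_\ell\},\qquad
\mathcal M=\{\ell\mid\I\not\subset\mm_\ell\},
\]
and $\I$ is generated by the $\Z/\ell$ for $\ell\in\mathcal E$ and the $B_\ell$ for
$\ell\in\mathcal M$.
\end{thm}
\begin{proof}
By Theorem~\ref{main} the space $\spc(\T)$ is noetherian. Hence taking supports
identifies tt-ideals with subsets stable under specialization. The proper ones are
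the sets $\{\ee_\ell\mid\ell\in\mathcal E\}\cup\{\mm_\ell\mid\ell\in\mathcal M\}$
with $\mathcal E\subset\mathcal M$. By~\eqref{supports}, this set is the support of
the tt-ideal with the stated generators.
\end{proof}

\appendix
\section{Removing the Vanishing Hypothesis}\label{sec:curves}

We prove Theorem~\ref{all-fields} by specializing along curves, as in Suslin's
rigidity theorem~\cite{Sus83}. The main point is Lemma~\ref{nilpotence}. It is
modelled on Voevodsky's nilpotence theorem for algebraically trivial
cycles~\cite{Voe95}, and on Kimura's principle that maps between motives of
opposite parity are $\otimes$-nilpotent~\cite{Kim05}. The tower in its proof is an
Adams resolution, akin to the construction of the unipotent fundamental group
in~\cite[\S3]{DG05}.

For $S$ a field or a smooth curve over a field, let $\DM(S)$ be the category of
rational motives over $S$~\cite[\S\S14, 16.1]{CD19}. Let $\T_\Q(S)$ be the thick
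subcategory generated by the cells. An object $X\in\DM(S)$ is \emph{odd} if
$\Sym^sX=0$ for $s\gg0$, and \emph{even} if $\bigwedge^sX=0$ for $s\gg0$. We use
the following results.

\begin{enumerate}
\item[(a)] Duals and pullbacks preserve parity, the shift reverses it, and tensor
products of even objects are even~\cite[\S5]{Kim05}. If $X$ and $Z$ are odd, then
so is every $Y\in X*Z$~\cite[Theorem 1]{Gul06}. (The reason is that $\Sym^sY$ is
an iterated extension of the objects $\Sym^aX\otimes\Sym^{s-a}Z$.)
\item[(b)] The motive of a smooth projective connected curve over an algebraically
closed field is $\one\oplus h_1\oplus\one(1)[2]$, with $h_1$ odd and $\one(1)[2]$
even~\cite[\S4]{Kim05}.
\item[(c)] Morphism groups between Tate motives commute with filtered unions of
the base rings under consideration~\cite[\S4.3, 14.3.1]{CD19}.
\item[(d)] Let $G:\K\to\K'$ be a tt-functor with $\K$ rigid. If every map $f$ with
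$G(f)=0$ satisfies $f^{\otimes s}=0$ for some $s$, then $\spc(G)$ is
surjective~\cite[Theorem 1.3]{Bal18}. If moreover $\K'$ is simple, then $\spc(\K)$
is a point, and so $\K$ is simple.
\end{enumerate}

\begin{lem}\label{nilpotence}
Let $k$ be an algebraically closed field, $\pi:U\to\spec(k)$ a smooth connected
affine curve, and $x\in U(k)$. If $f$ is a map in $\T_\Q(U)$ with $x^*f=0$, then
$f^{\otimes s}=0$ for some $s$.
\end{lem}
\begin{proof}
Use $x$ to write the motive of $U$ as $\one\oplus\widetilde M$. If $U$ has
$t\geq1$ points at infinity, the Gysin triangle shows that
$\widetilde M\in\one(1)[1]^{\oplus(t-1)}*h_1$, with $h_1$ as in (b) for the smooth
compactification of $U$. So $\widetilde M$ and its dual $I$ are odd. For
$Y\in\DM(k)$ we have $\pi_*\pi^*Y\cong Y\oplus(I\otimes Y)$, and the unit of the
adjunction is the inclusion of the first summand. In particular, any retraction of
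this unit has fiber $I\otimes Y$.

Define a tower $J_0\to J_1\to\cdots$ in $\DM(U)$ by the triangles
\[
J_0\to\one\to x_*\one\to J_0[1],\qquad
\pi^*\pi_*J_i\xrightarrow{\ \varepsilon_i\ }J_i\to J_{i+1}\to\pi^*\pi_*J_i[1],
\]
where $\one\to x_*\one$ is the unit and $\varepsilon_i$ the counit. The maps
$\pi_*\one\to\pi_*x_*\one=\one$ and $\pi_*\varepsilon_i$ are retractions of units.
Hence $\pi_*J_0\cong I$ and $\pi_*J_{i+1}\cong I[1]\otimes\pi_*J_i$, and so
\[
\pi_*J_i\cong(I[1])^{\otimes(i+1)}[-1]
\]
is odd for all $i$. By the octahedral axiom, the fiber $W_r$ of $J_0\to J_r$ lies in
$\pi^*\pi_*J_0*\dots*\pi^*\pi_*J_{r-1}$. It is therefore odd too.

By duality we may assume that $f$ is a map $N\to\one$. After adding a summand to
$N$, on which we extend $f$ by zero, we may also assume that
$N\in S_1*\dots*S_r$ for cells $S_i$. Since $x^*f=0$, the composite
$N\to\one\to x_*\one$ vanishes, and $f$ lifts to $g:N\to J_0$. Cells are pulled back
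from $k$, so every map from a cell to $J_i$ factors through $\varepsilon_i$ and
becomes zero in $J_{i+1}$. Thus the composite $N\to J_1$ factors through an object
of $S_2*\dots*S_r$. Continuing in this way, we find that the composite $N\to J_r$
is zero.

It follows that $g$ lifts to $W_r$, and so $f$ factors through a map
$w:W_r\to\one$. The map $w^{\otimes s}:W_r^{\otimes s}\to\one$ is invariant under
permutations of the factors, so it factors through $\Sym^sW_r$. This object is zero
for $s\gg0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all-fields}]
We start with an observation. Let $\F$ be a filtered union of subrings $A_i$, each
a field or the coordinate ring of a smooth affine curve. If all $\T_\Q(A_i)$ are
simple, then so is $\T_\Q(\F)$. Indeed, a non-zero tt-ideal contains a non-zero cell
complex $X$. By (c) and induction on the number of cells, $X$ is the pullback of
some $X_i\in\T_\Q(A_i)$. As $X_i\neq0$ we have $\one\in\langle X_i\rangle$, whence
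$\one\in\langle X\rangle$.

Now let $\F$ be algebraically closed. By the observation we may assume that it has
finite transcendence degree $d$ over its prime field, and we argue by induction on
$d$. If $d=0$, then $\F$ is $\overline{\Q}$ or $\overline{\F_p}$, and
Proposition~\ref{simple} applies. If $d>0$, choose an algebraically closed subfield
$k$ of transcendence degree $d-1$. Then $\F$ is the filtered union of its finitely
generated normal $k$-subalgebras other than $k$. These are the coordinate rings of
smooth connected affine curves $U$ over $k$. Each $\T_\Q(U)$ is simple, by the
induction hypothesis, Lemma~\ref{nilpotence} and (d). Hence $\T_\Q(\F)$ is simple.

For an arbitrary field $\F$, the functor $\T_\Q(\F)\to\T_\Q(\overline{\F})$ is
faithful. By (c) it suffices to check this for finite extensions. A purely
inseparable extension induces an equivalence~\cite[8.1]{CD15}. A separable one
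$E/\F$ induces a faithful functor, because rationally $\one$ is a retract of the
motive of $\spec(E)$. So $\T_\Q(\F)$ is simple by (d).

Finally, the proofs of Theorems~\ref{main} and~\ref{ideals} use the Vanishing
Hypothesis only through the simplicity of $\T_\Q$.
\end{proof}

\end{document}
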